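\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On the limits of sieve methods for gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p_n$ be the $n$th prime, let $\log_\nu$ be the $\nu$ times iterated logarithm, and put
\beq
d_n=p_{n+1}-p_n,\qquad G(X)=\max_{p_{n+1}\le X}d_n .
\eeq
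Cram\'er's model \cite{Cra} predicts that $G(X)\gg\log^2X$. Erd\H{o}s \cite{Erd} offered a prize for the much weaker inequality
\beq\label{eq:erdos}
G(X)>(\log X)^{1+c}\quad\text{for some } c>0 \text{ and arbitrarily large } X,
\eeq
which is still open.

Until 2014 the lower bounds for $G(X)$ came from covering an interval by residue classes. Since then sieve weights have taken over more and more of the work, and in 2026 they produced prime gaps longer than the known coverings can supply. One would like to know how far they can go. We show that, up to a constant factor, no sieve weight detects a gap longer than the longest interval that can be covered with $O(\log X)$ primes. This remains so if the Elliott--Halberstam conjecture, and the Hardy--Littlewood conjecture for tuples of bounded size, are granted. We also find a pattern of consecutive gaps which such methods cannot produce.

We do not improve the lower bound for $G(X)$. Our theorems concern a class of proofs, defined in Section~\ref{sec:2}. We first recall the results which this class is meant to contain.

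\subsection*{A) Large gaps between primes}

Rankin \cite{Ran} showed in 1938 that
\beq\label{eq:rankin}
G(X)\ge(c+o(1))\frac{\log X\log_2X\log_4X}{(\log_3X)^2}
\eeq
with $c=1/3$. After work of several authors, among them Maier and Pomerance \cite{MaP}, Pintz \cite{Pin1} reached $c=2e^\gamma$. Ford, Green, Konyagin and Tao \cite{FGKT} and Maynard \cite{May2} made $c$ arbitrarily large, and together they gained a factor $\log_3X$ \cite{FGKMT}. The tilted sieve of GPT-5.6 Sol (see Freiberg's account \cite{Fre}) gave $G(X)\gg\log X\log_2X/\log_4X$. The present record, due to OpenAI \cite{OA1}, is
\beq\label{eq:record}
G(X)\gg\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\eeq
It combines the Erd\H{o}s--Rankin sieve with the following statement, proved by means of a sieve weight (see also \cite[Lemma 3.1]{Rad}).

\begin{prop}[\cite{OA1}]
There is $\delta>0$ such that for large $y$ the following holds. Let $Q$ be the product of the primes up to $y$, let $0\le a<Q$, and let $\mathcal S\subset[1,y\log^2y]$ have at most $\delta y$ elements. Then for some $1\le m\le e^y$ all the numbers $a+Qm+s$, $s\in\mathcal S$, are composite.
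\end{prop}

Thus a sieve weight can dispose of about $\log X$ integers left over by the covering.

\subsection*{B) Jacobsthal's function}

For a finite set $\mathcal H$ of integers, let $S(\mathcal H,r)$ be the least number of elements that can remain when one residue class is deleted modulo each of at most $r$ distinct primes. The maximal order of Jacobsthal's function is
\beq
h(k)=\min\bigl\{H:\ S([1,H],k)\ge1\bigr\}.
\eeq
Here and below intervals consist of integers. The conjecture of Maier and Pomerance \cite{MaP} corresponds to $h(k)\le k(\log k)^{3+o(1)}$. Iwaniec \cite{Iwa} proved that $h(k)\ll k^2\log^2k$, and a recent preprint sharpens this.

\begin{theo}[\cite{OA2}]
We have $h(k)\ll k^2/(\log\log 3k)^2$.
\end{theo}

\subsection*{C) Relations between consecutive gaps}

Erd\H{o}s and Tur\'an \cite{ET} proved that $d_{n+1}-d_n$ takes both signs infinitely often, and asked about longer patterns. Using the Maynard--Tao method \cite{May1}, Banks, Freiberg and Turnage-Butterbaugh \cite{BFTB} found arbitrarily long increasing and decreasing runs of gaps. Pintz \cite{Pin2} joined this method to that of Erd\H{o}s and Rankin and showed that $d_{n+1}/d_n$ can have the order \eqref{eq:rankin}.

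One expects every point of $[0,\infty]^k$ to be a limit point of the vectors $(d_{n+1},\dots,d_{n+k})/\log n$; see \cite{BFM} for partial results. For $k=1$ Lau \cite{Lau} has deduced this from the Elliott--Halberstam conjecture.

\subsection*{D) Known limitations and conditional results}

Selberg \cite{Sel} treated sieve problems as linear programs, so that a limitation is proved by exhibiting a sequence which satisfies the hypotheses and violates the conclusion. Later examples are the parity obstruction for small gaps \cite{Pol} and the constructions of Ford and Maynard \cite{FM}. In the other direction, Banks, Ford and Tao \cite{BFT} obtained $G(X)\gg\log^2X/\log_2X$ from a Hardy--Littlewood conjecture with a power saving, assumed for tuples of size up to about $\log X/\log_2X$. The probability space of the next section is that of their random sieve.

\section{Sieve proofs.\ Problems of Cram\'er, Erd\H{o}s and Tur\'an}
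\label{sec:2}

Fix an integer $A\ge3$, let $X$ be large, and write
\beq
x=\log X,\qquad L=\log_2X,\qquad z=X^{e^{-\gamma}},\qquad R=\lfloor x^A\rfloor .
\eeq
Let $\PP$ and $\E$ refer to Haar measure on $\Zh=\prod_p\mathbb Z_p$. For $N\in\Zh$ and $s\in[1,R]$ put
\beq
D_s(N)=\{p\le z:\ p\mid N+s\}.
\eeq
We call $s$ a \emph{prime position} if $D_s(N)$ is empty, and denote the indicator of this event by $\theta_s(N)$.

If $N$ is an ordinary integer in $(X,2X]$, then $\theta_s(N)=1$ exactly when $N+s$ is prime. Mertens' theorem gives $\E\theta_s\sim1/\log X$. More generally, the Haar means of the functions
\beq\label{eq:basic}
\mathbf 1_{N\equiv a\ (\mathrm{mod}\ q)}\prod_{s\in\mathcal T}\theta_s(N)
\eeq
are asymptotically the densities predicted by the conjectures of Elliott--Halberstam and Hardy--Littlewood.

\begin{defi}
A \emph{statistic of order $A$} is a function $f:\Zh\to[0,1]$ which is determined by $N\bmod q$ and by the sets $D_s(N)$, $s\in\mathcal T$, for some $q\le X^A$ and some $\mathcal T\subset[1,R]$ with $|\mathcal T|\le A$.

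A \emph{sieve proof of order $A$} of an event $\mathcal E\subset\Zh$ is a finite combination $w=\sum_ic_if_i$ of such statistics, with real coefficients, for which
\beq\label{eq:proof}
w\le0\ \text{ outside }\mathcal E,\qquad \E w>X^{-A}\sum_i|c_i| .
\eeq
\end{defi}

If the average of each $f_i$ over $(X,2X]$ is within $X^{-A}$ of $\E f_i$, then \eqref{eq:proof} gives an integer in $\mathcal E$. The definition is generous on purpose. The level $X^A$ and the accuracy $X^{-A}$ exceed what can be true for $X$ integers. The weight may have any shape and either sign, and $A$ primes may be detected at once.

The Chinese remainder theorem corresponds to $w=\mathbf 1_{N\equiv a\ (\mathrm{mod}\ Q)}$. Maier's matrix method \cite{Mai} uses combinations of the functions \eqref{eq:basic} with $|\mathcal T|\le2$. The Maynard--Tao method and the proof of \eqref{eq:record} use
\[
\mathbf 1_{N\equiv a\ (\mathrm{mod}\ Q)}\,\Lambda^2\Bigl(\sum_{s\in\mathcal S}\theta_s-m\Bigr)
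\quad\text{and}\quad
\mathbf 1_{N\equiv a\ (\mathrm{mod}\ Q)}\,\Lambda^2\Bigl(1-\sum_{s\in\mathcal S}\theta_s\Bigr),
\]
where $\Lambda$ is a multidimensional divisor sum. These are sieve proofs of bounded order. The way in which $a$ and $Q$ were found is immaterial.

\begin{rema}
The definition has two real restrictions. The weight looks at a single row $N+1,\dots,N+R$ of polylogarithmic length. Also, the inequality $w\le0$ must hold on $\Zh$, so it may not exploit the size of $N+s$. Bilinear estimates and the switching principle are therefore covered only in so far as they serve to estimate averages such as those of \eqref{eq:basic}.
\end{rema}

Let $G_A(X)$ be the largest $H\le R$ for which the event ``some $H$ consecutive integers of $[1,R]$ contain no prime position'' has a sieve proof of order $A$. The problems of Section~1 lead to the following questions.

\begin{itemize}
\item[(i)] Is $G_A(X)\gg\log^2X$, or at least $G_A(X)>(\log X)^{1+c}$, for some $A$?
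\item[(ii)] Can a better weight dispose of many more than $\log X$ leftover integers?
\item[(iii)] Is there an $A$ such that every finite pattern of signs of $d_{n+1}-d_n$ has a sieve proof of order $A$?
\end{itemize}

\begin{defi}
A \emph{model of order $A$} is a probability measure $\nu$ on $\Zh$ such that $\bigl|\int f\,d\nu-\E f\bigr|\le X^{-A}$ for every statistic $f$ of order $A$.
\end{defi}

If some model has $\nu(\mathcal E)=0$, then $\mathcal E$ has no sieve proof of that order. Indeed, \eqref{eq:proof} would give both $\int w\,d\nu\le0$ and $\int w\,d\nu>0$.

\section{Results}

In the following statements $A\ge3$ is arbitrary, $C$ is a sufficiently large constant depending only on $A$, and $X>X_0(A)$.

\begin{theorem}\label{th:1}
There is a model of order $A$ in which, with probability one, any $2h(\lceil C\log X\rceil)$ consecutive integers of $[1,R]$ contain a prime position. Moreover
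\beq\label{eq:main}
h\Bigl(\Bigl\lfloor\frac{\log X}{3\log_2X}\Bigr\rfloor\Bigr)-1\ \le\ G_A(X)\ <\ 2h\bigl(\lceil C\log X\rceil\bigr).
\eeq
\end{theorem}

The two arguments of $h$ in \eqref{eq:main} differ only by a factor $O(\log_2X)$, and each takes all large integer values. This gives the first corollary.

\begin{corollary}\label{cor:1}
For every $A\ge3$,
\beq
\limsup_{X\to\infty}\frac{\log G_A(X)}{\log_2X}=\limsup_{k\to\infty}\frac{\log h(k)}{\log k}.
\eeq
\end{corollary}

Hence Erd\H{o}s's inequality \eqref{eq:erdos} has a sieve proof of some fixed order if and only if $h(k)>k^{1+c'}$ infinitely often for some $c'>0$. In that case the Chinese remainder theorem alone proves it. If the conjecture of Maier and Pomerance is true, then $G_A(X)\le\log X(\log_2X)^{3+o(1)}$.

The bound of \cite{OA2}, which is used nowhere else, gives the second corollary.

\begin{corollary}\label{cor:2}
We have
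\beq
G_A(X)\ll_A\frac{\log^2X}{(\log_3X)^2}.
\eeq
In particular, the lower bound in Cram\'er's conjecture has no sieve proof of any fixed order.
\end{corollary}

The same ceilings apply to the ratio $d_{n+1}/d_n$ studied in \cite{Pin2}, since it is at most $d_{n+1}$.

Next we answer question (ii), for an arbitrary prescribed set of positions.

\begin{theorem}\label{th:2}
Let $\mathcal H\subset[1,R]$ have $H\ge C\log X$ elements, and suppose that
\beq\label{eq:hyp}
S(\mathcal H,r)\ge C\log X,\qquad\text{where}\quad r=C\,\frac{\log X}{\log_2X}\,\log\frac{H}{\log X}.
\eeq
Then there is a model of order $A$ in which $\mathcal H$ contains a prime position with probability one.
\end{theorem}

This is a converse to the Proposition of Section~1. There, about $\log X/\log_2X$ residue classes leave at most a small multiple of $\log X$ positions, and a weight removes these. If slightly more classes always leave $C\log X$ positions, no weight can remove them.

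\begin{rema}
For $H=\log X(\log_2X)^{2+\varepsilon}$ the last factor in $r$ is $O(\log_3X)$, and the Erd\H{o}s--Rankin sieve leaves $H(\log_2X)^{-2+o(1)}$ elements of $[1,H]$. So a weight can empty this interval only if some choice of $r$ classes beats that sieve by a positive power of $\log_2X$. In this sense the exponent $2$ in \eqref{eq:record} cannot be raised by improving the weight.
\end{rema}

The answer to question (iii) is also negative.

\begin{theorem}\label{th:3}
There is a model of order $A$ in which, with probability one, any $C$ consecutive prime positions include four consecutive ones whose three differences form a weakly monotone sequence.
\end{theorem}

Thus, while monotone runs of every length are accessible \cite{BFTB}, sieve proofs of a fixed order cannot show that the sign of $d_{n+1}-d_n$ alternates in arbitrarily long runs. Nor can they show, for all $k$, that $(1,2,1,2,\dots)$ is a limit point of $(d_{n+1},\dots,d_{n+k})/\log n$.

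\section{Proofs}

We choose the residues of $N$ in stages. For the primes up to a power of $\log X$ we show that a large multiple of $\log X$ positions can be kept alive. The larger primes are then arranged so that one of these positions always survives.

The second step is the main one. The large primes fall into about $L$ ranges, each of which halves the number of survivors. Treating the ranges separately would allow each the full level $X^A$, and would lose a factor $L$. Lemma~\ref{lem:core} uses the fact that they have to share it. Extremal problems for $t$-wise independent variables, which correspond to a single range, are studied in \cite{BGP}.

We begin with the usual duality.

\begin{lemma}\label{lem:dual}
Let $\mathcal F$ be a linear space of real functions on a finite probability space, containing the constants. Let $\mathcal B$ be an event with $\E(|w|\mathbf 1_{\mathcal B})\le\frac12\E|w|$ for all $w\in\mathcal F$. Then some probability measure carried by the complement of $\mathcal B$ gives every $w\in\mathcal F$ the mean $\E w$.
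\end{lemma}

\begin{proof}
Otherwise the functional $\E$ on $\mathcal F$ is outside the convex hull of the evaluations at points off $\mathcal B$. By separation, and after subtracting a constant, there is $w\in\mathcal F$ with $w\le0$ off $\mathcal B$ and $\E w>0$. But then $\E w\le\E(|w|\mathbf 1_{\mathcal B})-\E(|w|\mathbf 1_{\mathcal B^c})\le0$.
\end{proof}

We use Lagrange interpolation in the following form. Let $\xi_1,\dots,\xi_\beta$ be equally spaced with step $d$, all within distance $\Lambda$ of $\xi$. Then there are numbers $c_i$ such that for all polynomials $\phi$ of degree less than $\beta$,
\beq\label{eq:lag}
\phi(\xi)=\sum_ic_i\phi(\xi_i),\qquad \sum_i|c_i|\le\frac{(2\Lambda/d)^{\beta-1}}{(\beta-1)!}.
\eeq

\begin{lemma}\label{lem:core}
There is an absolute constant $C_0$ with the following property. Let $J\ge1$, $B\ge1$ and $k\ge C_0BJ2^J$. Let $\tau_1,\dots,\tau_k$ be independent, with values in $[0,J]$ and $\PP(\tau_s\ge j)=2^{-j}$ for $0\le j\le J$. Then there are random variables $\tau_1',\dots,\tau_k'$ in $[0,J]$ such that $\max_s\tau_s'=J$ always, and such that $(\min(\tau_s',j_s))_s$ has the same law as $(\min(\tau_s,j_s))_s$ whenever $0\le j_s\le J$ and
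\beq\label{eq:budget}
\sum_{s:\ j_s\ge1}2^{j_s}\le B2^J .
\eeq
\end{lemma}

\begin{proof}
\emph{Reduction to polynomials.} Let $n_j$ be the number of $s$ with $\tau_s\ge j$, and $m_j$ the number with $\tau_s=j$. Put $\lambda=k2^{-J}$ and $\mu_j=\E m_j$, so that
\beq
\mu_j=\lambda2^{J-j-1}\quad(0\le j<J),\qquad\mu_J=\lambda .
\eeq
The vector $\mathbf n=(n_1,\dots,n_J)$ has the multinomial law
\beq\label{eq:multi}
P(\mathbf n)=k!\,k^{-k}\prod_{j=0}^J\frac{\mu_j^{m_j}}{m_j!}.
\eeq
We set $P=0$ at impossible vectors. Let $\mathcal F$ be spanned by the monomials $\prod_{j\ge1}n_j^{e_j}$ with $\sum_je_j2^j\le B2^J$. We shall prove that
\beq\label{eq:nonconc}
\sum_{\mathbf n:\ n_J=0}P(\mathbf n)|w(\mathbf n)|\le\frac12\sum_{\mathbf n}P(\mathbf n)|w(\mathbf n)|\qquad(w\in\mathcal F).
\eeq

This suffices. Draw $\mathbf n$ from the measure given by Lemma~\ref{lem:dual}, and let $\tau'$ be a uniformly random sequence with these counts. For distinct $s_1,\dots,s_r$ and $i_1\ge\dots\ge i_r\ge1$, the probability that $\tau_{s_l}\ge i_l$ for all $l$, given $\mathbf n$, is
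\[
\prod_{l=1}^r\frac{n_{i_l}-l+1}{k-l+1}.
\]
The same formula holds for $\tau'$. This polynomial lies in $\mathcal F$ when $\sum_l2^{i_l}\le B2^J$. Such probabilities determine the laws in the statement.

\emph{Choice of coordinates.} Fix a possible $\mathbf n$ with $n_J=0$, and put
\[
\sigma_j=\min(1,m_j/\mu_j)^{1/2},\qquad\delta_j=\max(0,\sigma_{j-1}-\sigma_j),\qquad g_j=\delta_j^2\mu_j .
\]
Since $\sum m_j=\sum\mu_j$, some $\sigma_i$ equals $1$, while $\sigma_J=0$. Hence $\sum_{j=1}^J\delta_j\ge1$. The indices with $g_j<\sqrt{\mu_j}$ contribute at most $\sum_j\mu_j^{-1/4}\le8\lambda^{-1/4}\le1/2$, if $C_0$ is large. Taking either the even or the odd ones among the other indices, we get a set $\mathcal I\subset[1,J]$ without adjacent elements such that
\beq
g_j\ge\sqrt{\mu_j}\ge200\quad(j\in\mathcal I),\qquad\sum_{j\in\mathcal I}\delta_j\ge\frac14 .
\eeq
Put $\beta_j=\lceil g_j/200\rceil\le g_j/100$ for $j\in\mathcal I$. By Cauchy's inequality and $\mu_j2^j\ge\lambda2^{J-1}$,
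\beq\label{eq:exceed}
\sum_{j\in\mathcal I}\beta_j2^j\ge\frac{\lambda2^{J-1}}{200}\sum_{j\in\mathcal I}\delta_j^2\ge\frac{\lambda2^J}{6400J}>B2^J .
\eeq

\emph{Moving one coordinate.} Let $j\in\mathcal I$, and put $\Delta=\sigma_{j-1}^2-\sigma_j^2$ and $M=\Delta\mu_j/8$. Then $\Delta\ge\delta_j\sigma_{j-1}\ge\delta_j^2$, so $M\ge g_j/8$. Also $m_j=\sigma_j^2\mu_j$, because $\sigma_j<1$.

Increase $n_j$ by an integer $\eta\in[M,2M]$. This replaces $m_{j-1},m_j$ by $m_{j-1}-\eta,\ m_j+\eta$ and leaves the other $m_i$ alone. As $\mu_{j-1}\ge\mu_j$, it multiplies \eqref{eq:multi} by
\begin{align}\label{eq:gain}
\prod_{i=1}^\eta\frac{(m_{j-1}-i+1)/\mu_{j-1}}{(m_j+i)/\mu_j}
&\ge\Bigl(\frac{\sigma_{j-1}^2-\Delta/4}{\sigma_j^2+\Delta/4}\Bigr)^\eta\\
&\ge\exp\Bigl(\frac{\eta\Delta}{2\sigma_{j-1}^2}\Bigr)\ge e^{g_j/16}.\nonumber
\end{align}
Different $j\in\mathcal I$ affect disjoint pairs of the $m_i$, so these factors multiply when several coordinates are moved.

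The interval $[M,2M]$ contains $\beta_j$ integers in progression with step $\lfloor M/\beta_j\rfloor\ge M/(2\beta_j)$. Apply \eqref{eq:lag} to them, with $\xi=0$. We obtain an operator
\[
U_jw(\,\cdot\,)=\sum_\eta c_{j,\eta}\,w(\,\cdot+\eta\mathbf e_j),\qquad |c_{j,\eta}|\le(8e)^{\beta_j}\le e^{g_j/32},
\]
which fixes every polynomial of degree less than $\beta_j$ in $n_j$. Here $\mathbf e_j$ is the $j$th unit vector, and all shifts satisfy $1\le\eta\le\mu_j$.

\emph{Moving several coordinates.} By \eqref{eq:exceed}, each monomial of $\mathcal F$ has $e_j<\beta_j$ for at least one $j\in\mathcal I$. The $U_j$ commute, and therefore
\beq
\prod_{j\in\mathcal I}(1-U_j)\,w=0\qquad(w\in\mathcal F).
\eeq
Expand the product, evaluate at $\mathbf n$, and use \eqref{eq:gain} and $g_j\ge\sqrt{\mu_j}$. With $W=P|w|$ this gives
\[
W(\mathbf n)\le\sum_{\emptyset\ne\mathcal K\subset[1,J]}\ \prod_{j\in\mathcal K}e^{-\sqrt{\mu_j}/32}
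\sum_{\substack{1\le\eta_j\le\mu_j\\ (j\in\mathcal K)}}W\Bigl(\mathbf n+\sum_{j\in\mathcal K}\eta_j\mathbf e_j\Bigr).
\]
The coefficients no longer depend on $\mathbf n$. Summing over all $\mathbf n$ with $n_J=0$, we bound the left side of \eqref{eq:nonconc} by
\[
\Bigl(\prod_{j=1}^J\bigl(1+\mu_je^{-\sqrt{\mu_j}/32}\bigr)-1\Bigr)\sum_{\mathbf n}W(\mathbf n).
\]
The numbers $\mu_J,\mu_{J-1},\dots$ are $\lambda,\lambda,2\lambda,4\lambda,\dots$, and $\lambda\ge C_0$. So the first factor is at most $1/2$ for large $C_0$, uniformly in $J$.
\end{proof}

The next lemma serves for the medium primes.

\begin{lemma}\label{lem:lin}
Let $t\ge1$ be an integer. Let $(a_p)$ be a finite family of independent random variables with finite ranges, and let $V=\sum_pv_p(a_p)$, where $0\le v_p\le1$ and $\E V\le t$. Then $\PP(V>13t)\le e^{-11t}$. There is also a law for $(a_p)$ under which $V\le13t$ always, and under which any $t$ of the $a_p$ have their original joint law.
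\end{lemma}

\begin{proof}
Let $\mathcal N_\rho$ be the averaging operator which keeps each coordinate with probability $\rho$ and otherwise samples it afresh. It is self-adjoint and preserves positivity. Since $e^v\le1+2v$ on $[0,1]$,
\beq\label{eq:noise}
\mathcal N_\rho e^V\le\prod_p(1+2\rho v_p+2\E v_p)\le e^{2\rho V+2t}.
\eeq
The case $\rho=0$ gives the first assertion.

Let $w$ be a sum of functions of at most $t$ coordinates each, with $\E|w|=1$, and put $Y=\E(|w|e^V)$. At each point $\mathcal N_\rho w$ is a polynomial in $\rho$ of degree at most $t$. By \eqref{eq:lag}, $w=\sum_{i=0}^tc_i\mathcal N_{i/(4t)}w$ with $\sum|c_i|\le(8e)^t$. Now \eqref{eq:noise} and Cauchy's inequality give
\[
Y\le(8e)^te^{2t}\,\E(|w|e^{V/2})\le(8e^3)^tY^{1/2}.
\]
Thus $Y\le e^{11t}$ and $\E(|w|\mathbf 1_{V>13t})\le e^{-2t}<1/2$. Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\subsection*{A) The large primes}

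Write $a_p=-N\bmod p$, and say that $p$ \emph{hits} $s$ if $s\equiv a_p\pmod p$. Our models change only the law of $(a_p)_{p\le z}$. Given these classes, $N$ keeps its conditional Haar law.

For $q\le X^A$ and $\mathcal T\subset[1,R]$ with $|\mathcal T|\le A$, define the \emph{observation} at $p$ to be $a_p$ if $p\mid q$, and otherwise the set of $s\in\mathcal T$ hit by $p$. Call two laws for a family of the $a_p$ \emph{$\varepsilon$-close} if, for all such $q$ and $\mathcal T$, every $[0,1]$-valued function of the observations has means differing by at most $\varepsilon$.

The conditional mean of a statistic, given $(a_p)_{p\le z}$, is such a function. So a law which is $X^{-A}$-close to the uniform law defines a model.

Closeness is preserved under mixtures, and errors add over stages. More precisely, suppose that the primes are treated in successive groups. Suppose that, whatever happened before, the law used for the $i$th group is $\varepsilon_i$-close to a fixed law $\Pi_i$. Then the joint law is $\sum\varepsilon_i$-close to $\prod\Pi_i$. This follows on replacing the laws by the $\Pi_i$ one at a time, starting from the last.

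Put
\beq
y_1=R^3,\qquad\varepsilon=X^{-A-2},\qquad C_1=64AC_0 .
\eeq
For $y_1<p\le z$ we generate a uniform class $a_p$ as follows. Choose a target $\alpha(p)$ uniformly in $[1,R]$. With probability $R/p$ let $a_p=\alpha(p)$. Otherwise let $a_p$ be uniform among the $p-R$ classes which miss $[1,R]$. Given all the targets, the hits on different positions are independent. The probability that no prime in $(y_1,y]$ hits $s$ is then
\[
F_s(y)=\prod_{\substack{y_1<p\le y\\ \alpha(p)=s}}\Bigl(1-\frac Rp\Bigr).
\]

Call $\alpha$ \emph{regular} if
\beq\label{eq:regular}
e^{-1/10}\le F_s(y)\,\frac{\log y}{\log y_1}\le e^{1/10}\qquad(1\le s\le R,\ y_1\le y\le z).
\eeq
We have $\sum_{p>y_1}R^2/p^2\le1/R$. Hence $-\log F_s(y)$ differs by $O(1/R)$ from $\sum_{y_1<p\le y}\mathbf 1_{\alpha(p)=s}R/p$. This sum has mean $\log(\log y/\log y_1)+o(1)$. By Hoeffding's inequality it deviates from its mean by more than $1/20$ with probability at most $2e^{-R/200}$. So $\alpha$ fails to be regular with probability at most $2Rze^{-R/200}\le\varepsilon$.

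\begin{lemma}\label{lem:large}
Let $\mathcal S_1,\mathcal S_2,\dots$ be disjoint subsets of $[1,R]$, each with at least $C_1x$ elements. There is a law for $(a_p)_{y_1<p\le z}$ which is $\varepsilon$-close to the uniform law, and under which every $\mathcal S_i$ always has an element hit by none of these primes.
\end{lemma}

\begin{proof}
Condition on $\alpha$ being regular, which costs $\varepsilon$, and fix $\alpha$. Generate the hits on $s$ from a uniform variable $u_s\in(0,1)$. The first prime to hit $s$ is the least $p$ with $F_s(p)\le u_s$, if there is one. The larger primes with target $s$ then act independently, with their usual probabilities.

Let $j(y)$ be the least integer with $2^{j(y)}\ge2\log y/\log y_1$, and put $J=j(z)$. Then
\beq\label{eq:jy}
2^{-j(y)}\le F_s(y),\qquad2^{j(y)}\le\frac{4\log y}{\log y_1},\qquad\frac x{\log y_1}\le2^J\le\frac{4x}L,
\eeq
and $J\le2L$. Let $\tau_s$ be the largest $j\le J$ with $u_s<2^{-j}$. These variables are distributed as in Lemma~\ref{lem:core}. If $\tau_s\ge j(y)$, no prime in $(y_1,y]$ hits $s$. Therefore the conditional law of the hits on $s$ by these primes, given $\tau_s$, depends only on $\min(\tau_s,j(y))$.

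Take $B=8A$, so that $C_0BJ2^J\le C_1x$. On each $\mathcal S_i$, independently, replace the $\tau_s$ by the variables $\tau_s'$ of Lemma~\ref{lem:core}. Keep the conditional law of everything else given the $\tau_s$. Now each $\mathcal S_i$ contains an $s$ with $\tau_s'=J$, and this $s$ is not hit.

It remains to compare the observations for given $q$ and $\mathcal T$. For $s\in\mathcal T$ put $j_s=J$. For other $s$ put $j_s=j(p)$, where $p$ is the largest prime factor of $q$ in $(y_1,z]$ with target $s$, or $j_s=0$ if there is none. The conditional law of the observations depends only on $(\min(\tau_s,j_s))_s$. By \eqref{eq:jy},
\[
\sum_{s:\ j_s\ge1}2^{j_s}\le\frac{4(A\log z+\log q)}{\log y_1}\le8A\,2^J .
\]
So \eqref{eq:budget} holds on every $\mathcal S_i$, and the replacement does not change the law of the observations.
\end{proof}

\subsection*{B) The small and medium primes}

A prime below $y_1$ may hit many positions at once. We separate such primes from the rest by an exposure procedure in the spirit of Kleitman and Winston \cite{KW}.

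Since $\sum_{x<p\le y_1}1/p\ll_A1$, the primes in $(x,y_1]$ can be split into $b=b(A)$ blocks, each with $\sum1/p\le1/52$. Put
\beq
K=52\cdot2^b,\qquad C_2=\max(2^{b+1}C_1,\,4AK).
\eeq
Let $\mathcal H\subset[1,R]$ have $H\ge C_2x$ elements. Let $t\le2Ax$ be a positive integer, and put
\beq
u=Kt,\qquad\ell=2\log(H/x),\qquad y_0=\max(x,2u\ell).
\eeq
Note that $2u\le C_2x$. Also $y_0\ll_AxL$, so that $\pi(y_0)\ll_Ax$.

Let the $a_p$, $p\le y_1$, be independent and uniform. Expose $a_p$ for all $p\le y_0$. At each moment let $\mathcal C$ be the set of elements of $\mathcal H$ hit by no exposed prime. We proceed in rounds.

\begin{enumerate}
\item Let $k=|\mathcal C|$. If $k<C_2x$, stop and declare failure.
\item Run through the unexposed primes $p\le y_1$ in increasing order. For each, ask whether $a_p$ contains at least $k/u$ elements of the current set $\mathcal C$. If so, expose $a_p$ and update $\mathcal C$. The value of $k$ is kept fixed during this step.
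\item If now $|\mathcal C|\ge k/2$, stop and declare success. Otherwise begin a new round.
\end{enumerate}

Step 2 is carried out at most $\ell$ times, since each repetition at least halves $\mathcal C$. Each time it exposes at most $u$ primes. A negative answer excludes at most $u$ values of $a_p$, and $u\ell\le p/2$. Hence, at every moment,
\beq\label{eq:indep}
\parbox{0.8\textwidth}{given the history of the procedure, the unexposed $a_p$ are independent, and each is uniform on a set of at least $p/2$ classes.}
\eeq

Suppose that the procedure succeeds, and condition on its history. Then $|\mathcal C|\ge C_2x/2$, and every class still possible for an unexposed prime contains at most $2|\mathcal C|/u$ elements of $\mathcal C$.

We let the unexposed primes act block by block. Suppose that before some block the set $\mathcal C'$ of survivors has $|\mathcal C'|\ge2^{-b}|\mathcal C|$. For the unexposed primes of this block put
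\beq\label{eq:V}
v_p=\frac{26t}{|\mathcal C'|}\,\#\{s\in\mathcal C':\ p\text{ hits }s\},\qquad V=\sum_pv_p .
\eeq
Then $v_p\le52\cdot2^bt/u=1$, and \eqref{eq:indep} gives $\E V\le26t\sum2/p\le t$. So Lemma~\ref{lem:lin} applies. If $V\le13t$, the block removes at most half of $\mathcal C'$. If this happens in every block, then at least
\beq\label{eq:left}
2^{-b-1}C_2x\ge C_1x
\eeq
elements of $\mathcal H$ are hit by no prime up to $y_1$.

\subsection*{C) Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $H=h(\lceil Cx\rceil)$, so that $H>Cx$. We may assume that $2H\le R$, since otherwise Haar measure is a suitable model. Let $\mathcal H\subset[1,R]$ be an interval of length $H$. Leftover elements can be deleted one at a time by new primes, so the definition of $h$ gives
\beq\label{eq:hS}
S(\mathcal H,r)>Cx-r .
\eeq

Run the procedure with $t=\lceil Ax\rceil$, and let $Z$ be the number of affirmative answers. Consider a round which starts with $k$ elements. A class containing at least $k/u\ge2$ of them contains at least $k^2/(2u^2)$ ordered pairs of distinct elements. The difference of such a pair has fewer than $A$ prime factors exceeding $x$. Hence there are at most $2Au^2$ such classes, for all the primes $p>y_0$ together.

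By \eqref{eq:indep}, each of them has conditional probability at most $2/y_0$ when its prime is examined. So the conditional probabilities of an affirmative answer, summed over the whole procedure, total at most $4Au^2\ell/y_0\le2Au$. An indicator $I$ with conditional mean $\rho$ satisfies $\E e^I\le e^{2\rho}$ conditionally. It follows that $\E e^Z\le e^{4Au}$, and
\beq
\PP(Z>5Au)\le e^{-Au}.
\eeq

Choose $C$ so large that $\pi(y_0)+5Au+C_2x\le Cx$. If $Z\le5Au$, then \eqref{eq:hS} shows that the procedure succeeds. Apply the first part of Lemma~\ref{lem:lin} to \eqref{eq:V} in each block. By \eqref{eq:left}, the probability that fewer than $C_1x$ elements of $\mathcal H$ survive the primes up to $y_1$ is at most
\[
e^{-Au}+be^{-11t}\le\varepsilon/R .
\]

Thus, with probability at least $1-\varepsilon$, each interval $(iH,(i+1)H]$ contained in $[1,R]$ has a set $\mathcal S_i$ of at least $C_1x$ survivors. Condition $(a_p)_{p\le y_1}$ on this event, and choose the remaining classes by Lemma~\ref{lem:large}. The resulting law is $2\varepsilon$-close to the uniform one, so it defines a model. In it each of these intervals contains a prime position. Any $2H$ consecutive integers of $[1,R]$ contain one of the intervals. This proves the first assertion and the upper bound in \eqref{eq:main}.

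For the lower bound let $k=\lfloor x/(3L)\rfloor$, and cover $[1,h(k)-1]$ with at most $k$ primes. By Iwaniec's bound, $h(k)\le k^3\le R$. A prime above $k^3$ covers at most one element, and can be replaced by an unused prime below $k^3$. The product $Q$ of the primes is then at most $k^{3k}\le X$. The indicator of the appropriate class modulo $Q$ satisfies \eqref{eq:proof}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Run the procedure with $t=\lceil4Ax/L\rceil$. The number of exposed primes is at most
\[
\pi(y_0)+u\ell\le2x/L+3u\ell\le r
\]
if $C$ is large. With $C\ge C_2$, \eqref{eq:hyp} shows that the procedure always succeeds. Fix its history. In each block replace the product law $\Pi$ of \eqref{eq:indep} by the law $\Pi'$ which Lemma~\ref{lem:lin} provides for \eqref{eq:V}. By \eqref{eq:left}, at least $C_1x$ elements of $\mathcal H$ always survive. Choose the large primes by Lemma~\ref{lem:large}. Then $\mathcal H$ always contains a prime position.

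We claim that $\Pi'$ is $\varepsilon$-close to $\Pi$. Granting this and averaging over the history, the whole law is $(b+1)\varepsilon$-close to the uniform one, as required.

Fix $q$ and $\mathcal T$. At most $Ax/L\le t/4$ primes of the block divide $q$. Let $\mathcal Z$ be the set of pairs $(p,a_p)$, where $p\nmid q$ is an unexposed prime of the block which hits $\mathcal T$. Let $f$ be a $[0,1]$-valued function of $\mathcal Z$ and of the $a_p$ with $p\mid q$. Put $v=\lceil t/2\rceil$.

For a set $\mathcal Y$ of $i<v$ pairs, Bonferroni's inequalities give
\[
\Bigl|\mathbf 1_{\mathcal Z=\mathcal Y}-\sum_{\substack{\mathcal Y'\supset\mathcal Y\\ |\mathcal Y'|<v}}(-1)^{|\mathcal Y'|-i}\,\mathbf 1_{\mathcal Y'\subset\mathcal Z}\Bigr|
\le\mathbf 1_{\mathcal Y\subset\mathcal Z}\binom{|\mathcal Z|-i}{v-i}.
\]
Multiply by the value of $f$ at $\mathcal Y$, sum over $\mathcal Y$, and use $\mathbf 1_{|\mathcal Z|\ge v}\le\binom{|\mathcal Z|}v$. We get a sum $g$ of functions of at most $t$ coordinates each, with $|f-g|\le2^v\binom{|\mathcal Z|}v$.

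Each of $g$ and $\binom{|\mathcal Z|}v$ has the same mean under $\Pi$ as under $\Pi'$. The mean of the latter is at most $(\sum2A/p)^v/v!\le A^v/v!$. Hence the two means of $f$ differ by at most
\[
\frac{2(2A)^v}{v!}=X^{-2A+o(1)}\le\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Colour a triple $s<s'<s''$ according to whether $s'-s\le s''-s'$. By Ramsey's theorem there is an absolute constant $m$ such that any $m$ integers include four whose successive differences are weakly monotone. Put $J=2m$, $B=5A$ and $k=\lceil C_0BJ2^J\rceil$.

Condition on the targets being regular, and fix them. Then choose the classes $a_p$, $p\le\sqrt z$, in the usual way. Call the positions which survive these primes \emph{candidates}. The candidates become prime positions independently. By \eqref{eq:regular}, each does so with probability $F_s(z)/F_s(\sqrt z)\in[1/3,2/3]$.

Divide the candidates, from left to right, into strings of $m$, and the strings into groups of $k$. Leave any incomplete final group alone. In each string select four candidates with weakly monotone differences. Let $\mathcal E_i$ be the event that these four are exactly the prime positions of the $i$th string. Its probability is at least $3^{-m}\ge2^{-J}$.

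We can therefore generate the hits on the $i$th string from a uniform variable $u_i\in(0,1)$, in such a way that $u_i<2^{-J}$ implies $\mathcal E_i$. Let $\tau_i$ be the largest $j\le J$ with $u_i<2^{-j}$. In each group, independently, replace the $\tau_i$ by the variables of Lemma~\ref{lem:core}, and keep the conditional law of everything else. Then in every group some $\mathcal E_i$ occurs.

The observations at the primes in $(\sqrt z,z]$ involve at most $A+\log q/\log\sqrt z\le5A$ positions, hence at most $B$ strings. By \eqref{eq:budget}, any $B$ of the $\tau_i$ keep their joint law. The new law is thus $\varepsilon$-close to the uniform one, and defines a model.

Finally, the range spanned by any $2km$ consecutive prime positions contains a complete group. It therefore contains a string in which $\mathcal E_i$ occurs, and the four prime positions of that string are consecutive.
\end{proof}

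\end{document}
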